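\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Gh}{\widehat{G}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\opt}{opt}

\title{A Short Proof of Sample-Optimal\\ PSD Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

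\begin{abstract}
Bakshi, Chepurko and Woodruff (FOCS, 2020) showed that $\Ot(nk/\eps)$ entries of an $n\times n$ positive semidefinite (PSD) matrix suffice to compute a rank-$k$ approximation whose squared Frobenius error is within a factor $1+\eps$ of the best possible. Their proof combines projection-cost preserving sketches, spectral norm regression and affine embeddings.

We give a short proof that uses none of these. After subtracting a standard Nystr\"om approximation, we color the rows and columns at random and read the entries whose row and column have the same color. This one sketch tells us which columns to read, and it also estimates the matrix on their span. The analysis consists of a variance calculation, the matrix Bernstein inequality and elementary perturbation bounds. The algorithm makes $\Ot(nk/\eps)$ queries and runs in time $\Ot(n(k/\eps)^{\omega-1})$ for all $n,k,\eps$, and its output is PSD.
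\end{abstract}

\section{Introduction}

In relative-error low-rank approximation we are given an $n\times n$ matrix $A$, a rank $k$ and an accuracy $\eps\in(0,1)$. The goal is a matrix $B$ of rank at most $k$, in factored form, with
\begin{equation}\label{eq:goal}
\|A-B\|_F^2\le(1+\eps)\|A-A_k\|_F^2,
\end{equation}
where $A_k$ is the truncated singular value decomposition of $A$. In general this requires reading most of $A$, because one unseen entry may dominate all the others. In a PSD matrix, however, the diagonal limits where large entries can be.

Musco and Woodruff \cite{MW17} used this to achieve \eqref{eq:goal} for PSD inputs with $\Ot(nk/\eps^{2.5})$ queries. They also proved that $\Omega(nk/\eps)$ queries are necessary when $nk/\eps=o(n^2)$. Bakshi, Chepurko and Woodruff \cite{BCW20} matched the lower bound up to logarithmic factors. Their algorithm builds column and row projection-cost preserving sketches and computes a spectral low-rank approximation of the result. It lifts this approximation back to $A$ by a spectral norm regression, analyzed through a theorem of Rudelson and Vershynin \cite{RV07}. It then applies two affine embeddings, solves a generalized low-rank approximation problem, and ends with another sketched regression.

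We know of no other proof of their theorem. Recently, Bhattacharjee, Epperly, Musco and Tian \cite{BEMT26} gave a much simpler algorithm based on rejection sampling, but it has additive error $\eps\|A\|_F^2$ and makes $O(nk/\eps^2)$ queries. Here we show that a simple argument gives both relative error and the optimal number of queries.

\subsection{Our Results}

We reprove the main theorem of \cite{BCW20}, which is Theorem 4.1 there.

\medskip
\noindent\textbf{Theorem \ref{thm:main}} \emph{(Informal.) A PSD matrix $B$ of rank at most $k$ that satisfies \eqref{eq:goal} with probability $99/100$ can be computed from $\Ot(nk/\eps)$ entries of a PSD matrix $A$, in time $\Ot(n(k/\eps)^{\omega-1})$.}

\begin{remark}
The proof imports two results beyond textbook facts: the matrix Bernstein inequality, and the Nystr\"om sampling theorem of Musco and Musco \cite{MM17}. The latter is also the starting point of \cite{MW17,BCW20}, and by itself it is far from giving \eqref{eq:goal} (see Section \ref{sec:overview}). We use no lemma of \cite{BCW20}.
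\end{remark}

\begin{remark}
The bounds are slightly stronger than the original ones. The formal running time in \cite{BCW20} has an additional term $(k/\eps^3)^\omega$, and the query count in the proof there has an additional term $k^2/\eps^6$. Neither appears here, and no modification is needed to make the output PSD. We do not revisit the other results of that paper, on distance matrices, ridge regression and corrupted inputs.
\end{remark}

\section{Technical Overview}\label{sec:overview}

Let $\Delta=\|A-A_k\|_F^2$ and $r\approx k/\eps$, and ignore logarithmic factors. We may make $nr$ queries and exceed the optimal error by $k\Delta/r$.

A Nystr\"om approximation from $r$ columns writes $A=LL^\top+R$, where $L$ is known and $R$ is PSD with trace about $\sqrt{n\Delta}$ at most. The residual $R$ can still be very large. For $A=I+\mathbf{1}\mathbf{1}^\top$ and $k=1$, it has $\|R\|_F^2\approx n+n^2/r^2$, whereas $\Delta\approx n$. What we gain is a known bound $|R_{ij}|\le\sqrt{R_{ii}R_{jj}}$ on its entries, and this bound is small enough for entrywise sampling.

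\paragraph{One sketch.}
We split heavy indices into copies, give each row copy and each column copy one of $n/r$ random colors, and read the monochromatic entries. There are about $nr$ of them. They are pairwise independent, which makes variances easy to compute. They also form $r\times r$ blocks, which permits fast matrix multiplication. For any $Q$ with $d\le r$ orthonormal columns, they determine $Q^\top AQ$ up to spectral error $\sqrt{d\Delta}/r$ (Lemma \ref{lem:estimate}).

\paragraph{Finding a subspace.}
Given a subspace, the estimate above yields an approximation of $A$. A fresh sketch estimates the squared column norms of the error of this approximation. We sample $r$ columns according to these estimates and add them to the subspace. The estimates are individually poor, but they are unbiased and uncorrelated, and that is enough. Each round reduces the part of $A_k$ outside the subspace by a constant factor, until its squared norm is about $k\Delta/r$ (Lemma \ref{lem:grow}).

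\paragraph{Reducing the rank to $k$.}
Truncating an estimate with spectral error $\eta$ costs roughly $k\eta$ times the typical size of the next $2k$ eigenvalues. So we first discard the directions whose eigenvalue is below half of the $k$-th one. If $d'$ directions survive, those next eigenvalues are typically at most $\sqrt{\Delta/d'}$, and a second estimate has error $\eta=\sqrt{d'\Delta}/r$. The dimension $d'$ cancels, and the cost is $k\Delta/r$ (Lemma \ref{lem:round}).

\paragraph{Origins of the ideas.}
The use of the trace bound comes from \cite{MW17}. Working at rank $k/\eps$, and first finding a subspace and then solving the problem inside it, follows \cite{BCW20}, which builds on Clarkson and Woodruff \cite{CW17}. Our rounds are the adaptive sampling of Deshpande, Rademacher, Vempala and Wang \cite{DRVW06}, analyzed with the estimator of Frieze, Kannan and Vempala \cite{FKV04}. Reaching the squared column norms of a PSD matrix through entries proposed from its diagonal is the idea of \cite{BEMT26}, and it has a precursor in the robust algorithm of \cite{BCW20}. Entrywise sampling for low-rank approximation goes back to Achlioptas and McSherry \cite{AM07}. Sampling only the residual of a low-rank approximation is familiar from trace estimation \cite{MMMW21}. Sparsifying by random colors appears in subgraph counting \cite{PT12,BHRRS17}, and splitting indices into scaled copies appears in \cite{SW25}. Our contribution is to combine these into a single sketch of the Nystr\"om residual, together with the two-step rank reduction.

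\section{Preliminaries and Notation}

The input $A$ is PSD with eigenvalues $\sigma_1\ge\dots\ge\sigma_n$, and $\Delta=\sum_{j>k}\sigma_j^2$. For a PSD matrix $H$, we write $H_k$ for its truncation to the top $k$ eigenvalues. Eigenvalues with index beyond the dimension are zero. The entrywise product is $\circ$, and $A_{*,j}$ is the $j$-th column of $A$.

We write $f\lesssim g$ or $f=\Ot(g)$ if $f\le C(\log n)^C g$ for an absolute constant $C$, with logarithms to base $2$. ``With high probability'' means with probability $1-O(n^{-10})$. As in \cite{MW17,BCW20}, we count exact arithmetic operations, and charge $\Ot(d^\omega)$ for multiplying or diagonalizing symmetric $d\times d$ matrices, where $\omega$ is the matrix multiplication exponent. Products of general $d\times d$ matrices have the same cost.

A \emph{basis} is a matrix $Q\in\R^{n\times d}$ with orthonormal columns. Its rows are $q_i^\top$, and its projection is $P=QQ^\top$. For $H=Q^\top AQ$ and any $X$, the Pythagorean theorem gives
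\begin{equation}\label{eq:pyth}
\|A-QXQ^\top\|_F^2=\|A-PAP\|_F^2+\|H-X\|_F^2 .
\end{equation}
Hence $\opt(Q):=\min_{\rank X\le k}\|A-QXQ^\top\|_F^2$ is attained at $X=H_k$. By Cauchy interlacing, the $j$-th eigenvalue of $H$ is at most $\sigma_j$.

\begin{theorem}[Matrix Bernstein, {\cite[Theorem 6.1.1]{Tro15}}]\label{thm:bernstein}
Let $X_t$ be independent, mean-zero $d_1\times d_2$ random matrices with $\|X_t\|_2\le b$. Suppose that $\sum_t\Ex X_tX_t^\top$ and $\sum_t\Ex X_t^\top X_t$ both have spectral norm at most $v$. Then for $x>0$,
\[
\Pr\Big[\big\|\textstyle\sum_tX_t\big\|_2\ge x\Big]\le(d_1+d_2)\exp\Big(\frac{-x^2/2}{v+bx/3}\Big).
\]
In particular, if $d_1,d_2\le 3n$, then $\|\sum_tX_t\|_2\lesssim\sqrt v+b$ except with probability $n^{-20}$.
\end{theorem}

\section{Relative Error PSD Low-Rank Approximation}

\begin{theorem}[Sample-Optimal PSD Low-Rank Approximation]\label{thm:main}
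Let $A\in\R^{n\times n}$ be PSD, $1\le k\le n$ and $0<\eps<1$. Algorithm 3 reads $\Ot(nk/\eps)$ entries of $A$, runs in time $\Ot(n(k/\eps)^{\omega-1})$, and returns $M\in\R^{n\times k}$ such that, with probability at least $99/100$,
\[
\|A-MM^\top\|_F^2\le(1+\eps)\|A-A_k\|_F^2 .
\]
\end{theorem}

Assume $n\ge2$, and set
\[
r=\big\lceil C_0(\log n)^{C_0}\,k/\eps\big\rceil,\qquad \mu=\sqrt{n\Delta}/r .
\]
Here $C_0$ is a large constant, fixed at the end. When we state bounds in terms of $r$, the hidden factors do not depend on $C_0$. The quantities $\Delta$ and $\mu$ appear only in the analysis. If $r\ge n$, we can afford to read and diagonalize $A$, so assume $r<n$. Our starting point is the following result.

\begin{theorem}[Nystr\"om Sampling, \cite{MM17}; in this form, see the proof of {\cite[Lemma 4]{MW17}}]\label{thm:nystrom}
Let $\lambda=\frac1r\sum_{j>r}\sigma_j$. With $\Ot(nr)$ queries and $\Ot(nr^{\omega-1})$ time, one can compute a matrix $S\in\R^{n\times O(r\log n)}$ with one nonzero entry per column such that, with probability at least $1-1/300$,
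\[
A+\lambda I\preceq2\big(A^{1/2}SS^\top A^{1/2}+\lambda I\big).
\]
\end{theorem}

Condition on this event, and put $L=AS\big((S^\top AS)^\dagger\big)^{1/2}$ and $R=A-LL^\top$. Then $R=A^{1/2}\Gamma A^{1/2}$, where $\Gamma$ projects onto the orthogonal complement of the range of $A^{1/2}S$. Thus $0\preceq R\preceq A$. Multiplying the inequality above by $\Gamma$ on both sides gives $\|R\|_2=\|\Gamma A\Gamma\|_2\le\lambda$. The $j$-th eigenvalue of $R$ is therefore at most $\min(\lambda,\sigma_j)$. Since $\lambda\le\mu$ by Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:R}
R\succeq0,\qquad\|R\|_2\le\mu,\qquad\Tr R\le2r\mu .
\end{equation}
These are the only properties of $R$ that we use.

\subsection{The Color Sketch}

\begin{definition}[Color Sketch]
Let $Q$ be a basis with $1\le d\lesssim r$ columns. Let $m=\lceil n/r\rceil\le2n/r$ and, reading $0/0$ as $0$,
\[
c_i=1+\Big\lfloor\frac{nR_{ii}}{\Tr R}+\frac{n\|q_i\|_2^2}{d}\Big\rfloor .
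\]
Make $c_i$ \emph{row copies} and $c_i$ \emph{column copies} of each index $i$. Give every copy an independent uniform color in $[m]$. The \emph{color sketch} for $Q$ is the $n\times n$ matrix
\[
W_{ij}=\frac{m}{c_ic_j}\cdot\#\{\text{pairs of a row copy of $i$ and a column copy of $j$ with the same color}\}.
\]
\end{definition}

By the choice of $c_i$ and \eqref{eq:R},
\begin{equation}\label{eq:flat}
\sum_ic_i\le3n,\qquad\frac{R_{ii}}{c_i}\le\frac{2r\mu}{n},\qquad\frac{\|q_i\|_2^2}{c_i}\le\frac dn .
\end{equation}
Each pair is monochromatic with probability $1/m$. These events are pairwise independent, since of two distinct pairs, one contains a copy that the other does not. Hence
\begin{equation}\label{eq:W}
\Ex W_{ij}=1,\qquad\Var W_{ij}\le\frac{m}{c_ic_j},\qquad\text{and distinct entries of $W$ are uncorrelated.}
\end{equation}

The first use of the sketch is to estimate $Q^\top AQ$. The procedure $\textsc{Estimate}(Q)$ draws a fresh color sketch $W$ for $Q$ and forms
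\[
Q^\top LL^\top Q+Q^\top(W\circ R)Q .
\]
It averages this matrix with its transpose, sets the negative eigenvalues to zero, and returns the result.

\begin{lemma}[Estimation]\label{lem:estimate}
If $Q$ has $1\le d\lesssim r$ columns, then with high probability $\Hh=\textsc{Estimate}(Q)$ satisfies
\begin{equation}\label{eq:est}
\|\Hh-Q^\top AQ\|_2\lesssim\mu\sqrt{d/n}=\sqrt{d\Delta}/r .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q^\top AQ$ is PSD, symmetrizing and removing the negative eigenvalues at most doubles the error. It is therefore enough to bound $N=Q^\top(W\circ R)Q-Q^\top RQ$.

We first pass to the copies. Let $V$ have one row $e_i^\top/\sqrt{c_i}$ for each of the $c_i$ copies of $i$, so that $V^\top V=I$. Replace $Q$ by $VQ$ and $R$ by $VRV^\top$, and treat each copy as an index of its own. This does not change $N$. There are now at most $3n$ indices, each with one row color $\chi(i)$ and one column color $\psi(i)$. We still have $Q^\top Q=I$ and $0\preceq R\preceq\mu I$, and \eqref{eq:flat} gives
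\[
\|q_j\|_2^2\le\frac dn,\qquad|R_{ij}|\le\frac{2r\mu}{n},\qquad\|R_{*,j}\|_2^2\le\mu R_{jj}\le\frac{2r\mu^2}{n}.
\]
For each color $a$, let $\xi_{ja}=m\cdot\mathbf1[\psi(j)=a]-1$. These variables have mean zero, are independent across $j$, and satisfy $|\xi_{ja}|\le m$ and $\Ex\xi_{ja}^2\le m$. Define
\[
Y_a=\sum_j\xi_{ja}R_{*,j}\,q_j^\top,\qquad\text{whose $i$-th row is }\ y_{ia}^\top=\sum_j\xi_{ja}R_{ij}\,q_j^\top .
\]
Then $N=\sum_iq_i\,y_{i,\chi(i)}^\top$. We apply Theorem \ref{thm:bernstein} three times, using $m\le2n/r$ and $d\lesssim r$.

\emph{The matrices $Y_a$.} Each term has norm at most $m\sqrt{2r\mu^2/n}\sqrt{d/n}\lesssim\mu$. The two variance matrices are bounded by $m\frac dnR^2$ and $m\frac{2r\mu^2}{n}I$, and both have norm $\lesssim\mu^2$. So $\|Y_a\|_2\lesssim\mu$.

\emph{The rows $y_{ia}$.} Each term has norm at most $m\frac{2r\mu}{n}\sqrt{d/n}\le4\mu\sqrt{d/n}$. The expected squared norms of the terms sum to at most $m\frac dn\|R_{*,i}\|_2^2\le4\mu^2d/n$. So $\|y_{ia}\|_2\lesssim\mu\sqrt{d/n}$.

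\emph{The sum $N$.} With high probability these bounds hold for all $i$ and $a$. Fix such column colors $\psi$. The terms $q_i\,y_{i,\chi(i)}^\top$ are now independent, and they have mean zero because $\sum_a\xi_{ja}=0$. Each has norm $\lesssim\mu\sqrt{d/n}$. The two variance matrices are bounded by
\[
\max_{i,a}\|y_{ia}\|_2^2\cdot I\qquad\text{and}\qquad\frac dn\cdot\frac1m\sum_aY_a^\top Y_a ,
\]
and both have norm $\lesssim\mu^2d/n$. So $\|N\|_2\lesssim\mu\sqrt{d/n}$.
\end{proof}

\subsection{From a Subspace to a Low-Rank Approximation}

We measure the quality of a basis by
\[
\ell(Q)=\|(I-QQ^\top)A_k\|_F^2 .
\]
In this subsection we turn a basis with small $\ell(Q)$ into a rank-$k$ approximation. We need two deterministic facts. The first plays the role of the structural lemma of \cite{CW17}.

\begin{lemma}[Projection]\label{lem:proj}
For a PSD matrix $H$ and an orthogonal projection $\Pi$,
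\[
\|H-\Pi H_k\Pi\|_F^2\le\|H-H_k\|_F^2+2\|(I-\Pi)H_k\|_F^2 .
\]
In particular, $\|A-PAP\|_F^2\le\opt(Q)\le\Delta+2\ell(Q)$ for every basis $Q$.
\end{lemma}

\begin{proof}
Write $H-\Pi H_k\Pi=(H-H_k)+(H_k-\Pi H_k\Pi)$. The inner product of the two summands is $-\langle H-H_k,\Pi H_k\Pi\rangle$, which is at most $0$ because both matrices in it are PSD. Moreover,
\[
\|H_k-\Pi H_k\Pi\|_F^2=\|(I-\Pi)H_k\|_F^2+\|\Pi H_k(I-\Pi)\|_F^2\le2\|(I-\Pi)H_k\|_F^2 .
\]
For the last claim, take $H=A$ and $\Pi=P$, and use \eqref{eq:pyth}.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $G,\Gh$ be PSD with $\|\Gh-G\|_2\le\eta$. Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $G$, and let $\beta=\sum_{j=k+1}^{3k}g_j$. Then
\[
\|G-\Gh_k\|_F^2\le\|G-G_k\|_F^2+4\eta\beta+8k\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $N=\Gh-G$ and $D=\Gh_k-G_k$. Expanding $\|\Gh-\Gh_k\|_F^2\le\|\Gh-G_k\|_F^2$ gives
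\[
\|G-\Gh_k\|_F^2-\|G-G_k\|_F^2\le2\langle N,D\rangle .
\]
Since $\rank D\le2k$, we have $\langle N,D\rangle\le\eta\|D\|_{(2k)}$, where the Ky Fan norm $\|\cdot\|_{(2k)}$ is the sum of the $2k$ largest singular values. Now $D=(G-G_k)+N-(\Gh-\Gh_k)$. By Weyl's inequality, these three terms have Ky Fan norms at most $\beta$, $2k\eta$ and $\beta+2k\eta$. So $\|D\|_{(2k)}\le2\beta+4k\eta$.
\end{proof}

\begin{framed}
\noindent\textbf{Algorithm 1: Subspace to Low-Rank Approximation}

\smallskip\noindent\textbf{Input:} A basis $Q$ with $d$ columns, where $k\le d\lesssim r$.
\begin{enumerate}
\item Let $\Hh=\textsc{Estimate}(Q)$, with eigenvalues $\hat h_1\ge\dots\ge\hat h_d$.
\item Let the columns of $Z$ be orthonormal eigenvectors of $\Hh$ for all eigenvalues that are at least $\hat h_k/2$. Put $Q'=QZ$.
\item Let $\Gh=\textsc{Estimate}(Q')$.
\end{enumerate}
\textbf{Output:} $M\in\R^{n\times k}$ with $MM^\top=Q'\Gh_kQ'^\top$.
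\end{framed}

\begin{lemma}[Rank Reduction]\label{lem:round}
With high probability, the output of Algorithm 1 satisfies
\[
\|A-MM^\top\|_F^2\le\Delta+2\ell(Q)+\Ot(k\Delta/r).
\]
\end{lemma}

\begin{proof}
Let $H=Q^\top AQ$ have eigenvalues $h_1\ge h_2\ge\cdots$ and orthonormal eigenvectors $v_1,v_2,\dots$. Let $G=Q'^\top AQ'=Z^\top HZ$ have eigenvalues $g_1\ge g_2\ge\cdots$ and dimension $d'$, where $k\le d'\le d$. Interlacing gives $g_j\le h_j\le\sigma_j$. By Lemma \ref{lem:estimate}, with high probability
\[
\eta_1:=\|\Hh-H\|_2\lesssim\sqrt{\Delta/r},\qquad\eta_2:=\|\Gh-G\|_2\lesssim\sqrt{d'\Delta}/r\lesssim\sqrt{\Delta/r}.
\]

\emph{Step 2 loses little.} We argue as in the Davis--Kahan theorem \cite{DK70}. Let $\Pi=ZZ^\top$, fix $j\le k$, and put $x=\|(I-\Pi)v_j\|_2\le1$. On the range of $I-\Pi$, the matrix $\Hh$ has norm at most $\hat h_k/2\le(h_j+\eta_1)/2$. Therefore
\[
h_jx=\|(I-\Pi)Hv_j\|_2\le\|\Hh(I-\Pi)v_j\|_2+\eta_1\le\tfrac12(h_j+\eta_1)x+\eta_1 ,
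\]
so $h_jx\le3\eta_1$. Summing the squares over $j\le k$ gives $\|(I-\Pi)H_k\|_F^2\le9k\eta_1^2$. By \eqref{eq:pyth} and Lemma \ref{lem:proj},
\begin{equation}\label{eq:step2}
\opt(Q')\le\|A-Q\Pi H_k\Pi Q^\top\|_F^2\le\opt(Q)+18k\eta_1^2\le\Delta+2\ell(Q)+\Ot(k\Delta/r).
\end{equation}

\emph{Step 3 loses little.} For $k<j\le d'$ we have $h_j+\eta_1\ge\hat h_j\ge\hat h_k/2\ge(h_k-\eta_1)/2$, that is, $h_k\le2h_j+3\eta_1$. Squaring and summing over these $j$,
\[
(d'-k)h_k^2\le8\Delta+18d\eta_1^2\lesssim\Delta .
\]
The sum $\beta=\sum_{j=k+1}^{3k}g_j$ satisfies $\beta^2\le2k\Delta$ by Cauchy--Schwarz, and also $\beta\le2kh_k$. Hence
\[
d'\beta^2=k\beta^2+(d'-k)\beta^2\le2k^2\Delta+4k^2(d'-k)h_k^2\lesssim k^2\Delta ,
\]
and so $\eta_2\beta\lesssim k\Delta/r$. By \eqref{eq:pyth} for $Q'$ and Lemma \ref{lem:trunc},
\[
\|A-MM^\top\|_F^2\le\opt(Q')+4\eta_2\beta+8k\eta_2^2\le\opt(Q')+\Ot(k\Delta/r).
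\]
Together with \eqref{eq:step2}, this proves the lemma.
\end{proof}

\subsection{Adaptive Column Sampling}

The second use of the sketch is to choose columns of $A$ that improve a given basis.

\begin{framed}
\noindent\textbf{Algorithm 2: One Round of Column Sampling}

\smallskip\noindent\textbf{Input:} A basis $Q$ with $1\le d\lesssim r$ columns whose span contains the columns of $L$.
\begin{enumerate}
\item Let $\Hh=\textsc{Estimate}(Q)$. Define $E=A-Q\Hh Q^\top$, without forming it.
\item Draw a fresh color sketch $W$ for $Q$. Compute $w_j=\sum_iW_{ij}E_{ij}^2$ for all $j$, and $w=\sum_jw_j$.
\item Draw $j_1,\dots,j_r$ independently, each equal to $j$ with probability $w_j/w$, and read these columns of $A$. If $w=0$, draw nothing.
\end{enumerate}
\textbf{Output:} A basis $Q_+$ for the span of $Q$ and the columns just read.
\end{framed}

\begin{lemma}[Progress]\label{lem:grow}
Condition on any outcome of Step 1 that satisfies \eqref{eq:est}. Then
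\[
\Ex\,\ell(Q_+)\lesssim\frac kr\big(\Delta+\ell(Q)\big).
\]
\end{lemma}

\begin{proof}
We begin with two bounds on $E$. By \eqref{eq:pyth}, Lemma \ref{lem:proj} and \eqref{eq:est},
\begin{equation}\label{eq:EF}
\|E\|_F^2\le\Delta+2\ell(Q)+d\,\|\Hh-Q^\top AQ\|_2^2\lesssim\Delta+\ell(Q).
\end{equation}
Since $Q$ spans the columns of $L$, we have $E=R-QKQ^\top$ with $K=Q^\top RQ+(\Hh-Q^\top AQ)$, and $\|K\|_2\lesssim\mu$. By \eqref{eq:flat},
\[
|E_{ij}|\le\sqrt{R_{ii}R_{jj}}+\|K\|_2\|q_i\|_2\|q_j\|_2\lesssim\frac{r\mu}{n}\sqrt{c_ic_j}.
\]
With \eqref{eq:W}, this gives
\begin{equation}\label{eq:kappa}
\kappa:=\max_{i,j}E_{ij}^2\Var W_{ij}\lesssim m\Big(\frac{r\mu}{n}\Big)^2\le\frac{2\Delta}{r}.
\end{equation}
Let $b_j=\|E_{*,j}\|_2^2$. A column with $b_j=0$ is never drawn, and we omit such columns from all sums. By \eqref{eq:W}, the $w_j$ are uncorrelated, with $\Ex w_j=b_j$ and $\Var w_j\le\kappa b_j$. In particular,
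\[
\Ex[w\,w_j]=b_j\|E\|_F^2+\Var w_j\le b_j\big(\|E\|_F^2+\kappa\big).
\]

Fix a unit vector $u$. For the analysis only, define
\[
z=\frac wr\sum_{t=1}^r\frac{u_{j_t}}{b_{j_t}}E_{*,j_t},\qquad\bar z=\Ex[z\mid W]=\sum_j\frac{w_j}{b_j}\,u_jE_{*,j},
\]
with $z=0$ if $w=0$. Given $W$, the vector $z$ is an average of $r$ independent terms. This gives the first bound below, and the fact that the $w_j$ are uncorrelated gives the second:
\[
\Ex\|z-\bar z\|_2^2\le\frac1r\sum_j\frac{u_j^2}{b_j}\,\Ex[w\,w_j]\le\frac{\|E\|_F^2+\kappa}{r},
\qquad
\Ex\|\bar z-Eu\|_2^2=\sum_j\frac{u_j^2}{b_j}\Var w_j\le\kappa .
\]
The columns of $A-E$ lie in the span of $Q$. So both $z$ and $Au-Eu$ lie in the span of $Q_+$, and
\[
\Ex\|(I-Q_+Q_+^\top)Au\|_2^2\le\Ex\|Eu-z\|_2^2\le\frac{\|E\|_F^2}{r}+2\kappa\lesssim\frac{\Delta+\ell(Q)}{r}
\]
by \eqref{eq:EF} and \eqref{eq:kappa}. Summing over the top $k$ eigenvectors $u$ of $A$ proves the lemma.
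\end{proof}

\subsection{Sample-Optimal Algorithm}

\begin{framed}
\noindent\textbf{Algorithm 3: PSD Low-Rank Approximation}

\smallskip\noindent\textbf{Input:} Query access to a PSD matrix $A$, a rank $k$ and an accuracy $\eps$.
\begin{enumerate}
\item If $r\ge n$, read $A$ and return a factor of $A_k$. Otherwise compute $L$ from Theorem \ref{thm:nystrom}.
\item Let $Q_0$ be a basis for the span of the columns of $L$ and the coordinate vectors $e_1,\dots,e_k$.
\item For $t=1,\dots,T=\lceil\log n\rceil$, let $Q_t$ be the output of Algorithm 2 on $Q_{t-1}$.
\end{enumerate}
\textbf{Output:} The matrix $M$ returned by Algorithm 1 on $Q_T$.
\end{framed}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove correctness. Every $Q_t$ has at least $k$ and at most $O(r\log n)$ columns, and spans the columns of $L$, so the lemmas above apply. Let $U$ hold the top $k$ eigenvectors of $A$. Initially,
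\[
\ell(Q_0)=\|(I-Q_0Q_0^\top)RU\|_F^2\le k\mu^2\le n\cdot k\Delta/r .
\]
Consider a round in which \eqref{eq:est} holds. By Lemma \ref{lem:grow} and Markov's inequality, except with probability $1/(300T)$,
\[
\ell(Q_t)\le\gamma\big(\Delta+\ell(Q_{t-1})\big),\qquad\text{where }\gamma\lesssim k/r .
\]
For large $C_0$ we have $\gamma\le1/2$. If all rounds succeed, then
\[
\ell(Q_T)\le2\gamma\Delta+2^{-T}\ell(Q_0)\lesssim k\Delta/r .
\]
Lemma \ref{lem:round} now gives $\|A-MM^\top\|_F^2\le\Delta+\Ot(k/r)\Delta$. This is at most $(1+\eps)\Delta$ when $C_0$ is large enough.

Next we count queries and time. Computing $L$ and the diagonal of $R$ takes $\Ot(nr)$ queries and $\Ot(nr^{\omega-1})$ time. The algorithm then draws $2T+2$ color sketches. In each, a given color has at most $3r$ row copies and $3r$ column copies in expectation. Since $r\ge\log n$, a Chernoff bound shows that with high probability every color has $O(r)$ copies. We abort if this fails.

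Thus each $W$ is a sum of $m\le2n/r$ matrices, each supported on a block of size $O(r)\times O(r)$. Reading $A$ on these blocks takes $O(nr)$ queries. On each block, the entries of $R$ and $E$ follow from the known factors $L$, $Q$ and $\Hh$ by multiplying matrices of dimension $\Ot(r)$. So do the contributions of the block to $Q^\top(W\circ R)Q$ and to the $w_j$. One sketch therefore costs $\Ot(mr^\omega)=\Ot(nr^{\omega-1})$ time.

Each round also reads $r$ columns. All remaining steps multiply or orthonormalize $n\times\Ot(r)$ matrices, or diagonalize matrices of dimension $\Ot(r)$, in time $\Ot(nr^{\omega-1})$. The totals are $\Ot(nr)$ queries and $\Ot(nr^{\omega-1})$ time, and $r=\Ot(k/\eps)$.

Finally, Theorem \ref{thm:nystrom} fails with probability at most $1/300$, and so do the $T$ Markov bounds together. The $O(\log n)$ high-probability events fail with total probability at most $1/300$, because $n>r\ge C_0$ is large. The algorithm therefore succeeds with probability at least $99/100$.
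\end{proof}

\end{document}
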